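\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[inline]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ini}{in}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}

\begin{document}

\title[Realization of spectral maps]{Realization of spectral maps by flat, pure and integral homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Hochster, every spectral map is induced by a homomorphism of commutative rings. We determine when this homomorphism can be chosen flat, pure, finite or integral. A spectral map is induced by a flat homomorphism if and only if it satisfies going-down, and by a pure homomorphism if and only if some subset of its source maps onto the target with going-down. The rings used are subrings of patch algebras and have weak global dimension at most two, the least possible bound. In contrast, the theorems of Cohen and Seidenberg have no converse: there are further restrictions on the primes in an integral extension, and still others over an integrally closed domain. We characterize the maps induced by finite and integral homomorphisms in terms of multiplicities and profinite group actions.
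\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rings and their homomorphisms are commutative and unital throughout. This article concerns the problem of realizing topological data by rings. Hochster \cite{Hoc} proved that every spectral space is the prime spectrum of a ring, and that every spectral map is induced by a ring homomorphism. Finite spectra were treated by Lewis \cite{Lew}, and functorial constructions from finite spaces were given by Ershov \cite{Ers} and Schr\"oer \cite{Sch}. More recently, Cossu and Olberding \cite{CO} introduced the patch algebra, which assembles a family of rings indexed by a Stone space into a single ring.

These results say what a map of spectra can look like when nothing is assumed about the homomorphism. The homomorphisms met in practice are more special. Flat ones satisfy going-down. Pure ones lift finite chains of primes \cite{Bre,Pic}. Integral extensions satisfy lying-over, going-up and incomparability, and extensions of domains that are integral over an integrally closed base satisfy going-down as well \cite{CS}. We ask whether these are the only restrictions, that is, whether Hochster's theorem holds within each of these classes. To our knowledge, this has not been decided for any of them. Our answers, for an arbitrary spectral map $f:Y\to X$, are as follows.

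\begin{enumerate}[label=\textup{(\arabic*)}]
\item The map $f$ is induced by a flat homomorphism if and only if it satisfies going-down (Theorem~\ref{thm: flat}).
\item It is induced by a pure homomorphism if and only if some subset of $Y$ maps onto $X$ with going-down (Theorem~\ref{thm: pure}).
\item It is induced by a finite locally free homomorphism of rank $n\ge1$ if and only if it is {\it balanced} of degree $n$, a numerical condition on the fibers. For irreducible $Y$, the balanced maps are also exactly those induced by finite extensions of domains with integrally closed base (Theorem~\ref{thm: balanced}).
\item It is induced by a finite homomorphism if and only if it is the restriction of a balanced map to a closed set. It is induced by an integral homomorphism if and only if it is the restriction to a closed set of a map $Z/H\to Z/G$ between quotients of a spectral space by profinite groups (Theorem~\ref{thm: integral}).
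\end{enumerate}

Thus going-down is the only restriction that flatness imposes on spectra. In (1) and (2) one base ring, depending only on $X$, serves for all $f$. It has weak global dimension at most two, and so every spectral space is the spectrum of such a ring (Theorem~\ref{thm: wdim}). For the other classes, the classical conditions are not sufficient. There is a map of countable one-dimensional spaces that has all four properties of Cohen and Seidenberg and is induced by no integral homomorphism. There is also a map from nine points to five that has these properties and is induced by no integral extension of domains with integrally closed base.

We start from the patch algebra of a bundle of fields, whose spectrum is $X$ with the patch topology. The Zariski topology is recovered by passing to a subring defined by valuations. The use of indeterminates attached to open sets, with valuations attached to specializations, is due to Hochster, and the analysis of finite spaces by pullbacks follows \cite{Ers,Lew,Sch}. Our version of the construction admits rational exponents and uses a whole simplex of monomial valuations for each chain of points. Intervals of monomial valuations are used in a similar way in \cite{HLOT} to produce integrally closed local domains.

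Section~\ref{sec: prelim} fixes notation, and Section~\ref{sec: algebra} contains the construction. In Section~\ref{sec: finite} we treat flatness over finite spaces and bound the weak dimension. In Section~\ref{sec: flat} we approximate arbitrary maps by finite ones without losing going-down, and we prove (1) and (2). Section~\ref{sec: integral} is devoted to (3) and (4), and Section~\ref{sec: examples} to the two counterexamples.

\section{Notation and preliminary results}\label{sec: prelim}

We refer to \cite{DST} for spectral spaces. We write $x\le y$ if $y$ is in the closure of $x$, so that the order on $\Spec(A)$ is inclusion. A patch-closed set that is stable under passing to larger points is closed. Hence a spectral map satisfies going-up if and only if it is closed. A homomorphism $A\to B$ {\it realizes} $f:Y\to X$ if there are homeomorphisms $X\cong\Spec(A)$ and $Y\cong\Spec(B)$ that identify $f$ with the contraction map.

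\subsection{Marked spaces}
For a set $E$, give the power set $2^E$ the topology with subbasic open sets $\{x:e\notin x\}$, $e\in E$. This is a spectral space, ordered by inclusion. A {\it marked space} $(X,E)$ is a patch-closed subspace $X$ of $2^E$. A {\it morphism} $f:(Y,E')\to(X,E)$ is an injection $E\to E'$, usually written as an inclusion, such that $f(y):=y\cap E$ lies in $X$ for all $y\in Y$. For $F\subseteq E$, we have a marked space $X_F=\{x\cap F:x\in X\}$ and a surjective morphism $X\to X_F$.

Every spectral space $X$ can be marked: let $E$ be the set of its quasicompact open subsets, and identify $x$ with $\{U\in E:x\notin U\}$. Suppose $X$ is marked and $f:Y\to X$ is spectral. Let $E'$ be the disjoint union of $E$ and the set of quasicompact open subsets of $Y$. Identifying $y$ with $f(y)\sqcup\{U:y\notin U\}$ makes $f$ a morphism of marked spaces.

\subsection{Monomial valuations}\label{subsec: monomial}
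Fix an infinite field $k$. Let $K_E$ be the quotient field of the group algebra $k[t_e^q:e\in E,\ q\in\mathbb Q]$. For $F\subseteq E$, the field $K_E$ is a directed union of purely transcendental extensions of $K_F$, so $K_F$ is algebraically closed in $K_E$. For subsets $F,F'$ of $E$, the fields $K_F$ and $K_{F'}$ are linearly disjoint over $K_{F\cap F'}$.

A function $w:E\to\mathbb R_{\ge0}$ defines the monomial valuation $v_w$ on $K_E$ with $v_w(t_e)=w(e)$. The {\it initial form} $\ini_w(h)\in K_E$ of a fraction $h\ne0$ is obtained by keeping the terms of least value in its numerator and denominator. For $v_w(h)\ge0$, put $\rho_w(h)=\ini_w(h)$ if $v_w(h)=0$, and $\rho_w(h)=0$ otherwise. Then $\rho_w$ is a homomorphism from the valuation ring of $v_w$ to $K_E$, and its kernel is the maximal ideal.

For fixed $h\neq0$, both $v_w(h)$ and $\ini_w(h)$ depend on only finitely many of the numbers $w(e)$. The function $w\mapsto v_w(h)$ is continuous, and it is linear on each cone of a finite polyhedral subdivision. The function $w\mapsto\ini_w(h)$ takes finitely many values.

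\subsection{Pullbacks}
We need the following descent theorem.

\begin{proposition}[{\cite[Th\'eor\`eme 2.2]{Fer}}]\label{prop: Ferrand}
Let $D\to R$ be a ring homomorphism that maps an ideal $J$ of $D$ bijectively onto an ideal of $R$. A $D$-module $M$ is flat if $M/JM$ is flat over $D/J$ and $R\otimes_DM$ is flat over $R$.
\end{proposition}

\section{Valuative patch algebras}\label{sec: algebra}

Let $(X,E)$ be a marked space, and for $x\in X$ put $\kappa_x=K_{E\setminus x}$. In the terminology of \cite{CO}, $x\mapsto\kappa_x$ is a patch bundle of subfields of $K_E$. Its patch algebra is the ring of functions $a:X\to K_E$ that are locally constant in the patch topology and satisfy $a(x)\in\kappa_x$ for all $x$. Such a function has finitely many values, and we write $V(a)$ for its zero set.

\subsection{The construction}
A {\it weight} on $X$ is a formal sum $w=\lambda_1x_1+\dots+\lambda_rx_r$, where $r\ge1$, $x_1\le\dots\le x_r$ in $X$, and the $\lambda_j$ are positive real numbers. Its {\it center} is $c(w)=x_r$. It is {\it above} $x$ if $x\le x_1$, and {\it strictly above} $x$ if $x<x_1$. We view $w$ as the function on $E$ given by $w(e)=\sum_{j:\,e\in x_j}\lambda_j$. Then $v_w$ is trivial on $\kappa_{c(w)}$, and $\rho_w$ is the identity on this field.

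\begin{definition}\label{dfn: A}
The {\it valuative patch algebra} $A(X)$ consists of the elements $a$ of the patch algebra such that
\begin{equation}\label{eq: def}
v_w\bigl(a(x)-a(c(w))\bigr)>0\quad\text{for all $x\in X$ and all weights $w$ above $x$.}
\end{equation}
\end{definition}

Condition \eqref{eq: def} says that $v_w(a(x))\ge0$ and $\rho_w(a(x))=a(c(w))$. Thus $A(X)$ is a reduced $k$-algebra. Moreover, $v_w(a(x))>0$ if and only if $c(w)\in V(a)$, and it follows that $V(a)$ is closed. For rational $q>0$, the function equal to $t_e^q$ when $e\notin x$ and to $0$ when $e\in x$ lies in $A(X)$. We denote it again by $t_e^q$.

Let $f:(Y,E')\to(X,E)$ be a morphism. The valuation of a weight $\sum\lambda_jy_j$ restricts on $K_E$ to that of $\sum\lambda_jf(y_j)$. Hence $a\mapsto a\circ f$ is a homomorphism $A(X)\to A(Y)$, and $A$ is a contravariant functor on marked spaces.

If $V(b)\subseteq V(a)$, let $a/b$ be the function that is zero on $V(b)$ and equal to $a(x)/b(x)$ elsewhere. Then $b\cdot(a/b)=a$.

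\begin{lemma}\label{lem: division}
Let $a,b\in A(X)$ with $V(b)\subseteq V(a)$. Let $x$ range over $X\setminus V(b)$ and $w$ over the weights above $x$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $v_w(a(x))>v_w(b(x))$ whenever $v_w(b(x))>0$, then $a/b\in A(X)$.
\item There is an integer $N\ge1$ such that $v_w(b(x))\le Nv_w(a(x))$ for all $x$ and $w$. Consequently, $a^{N+1}\in bA(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $c(w)\notin V(b)$, then $b(x)$ is a unit for $v_w$, and \eqref{eq: def} for $a/b$ follows by applying $\rho_w$. If $c(w)\in V(b)$, then \eqref{eq: def} is the hypothesis. At points of $V(b)$ there is nothing to check.

(ii) We may assume $a(x)\neq0$. Choose a finite $F\subseteq E$ such that $a$ and $b$ factor through $X_F$ and have values in $K_F$. The two sides of the inequality depend only on the traces on $F$ of the points involved, and terms of $w$ with the same trace can be merged. It therefore suffices to treat one chain $x\le x_1\le\dots\le x_r$ at a time, for finitely many chains.

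Subdivide the orthant $\{(\lambda_1,\dots,\lambda_r):\lambda_j\ge0\}$ into finitely many polyhedral cones on which both $v_w(a(x))$ and $v_w(b(x))$ are linear. Each nonzero generator of such a cone is a weight $w$ above $x$. Both values are nonnegative there. If $v_w(a(x))=0$, then $c(w)\notin V(a)$, so $c(w)\notin V(b)$ and $v_w(b(x))=0$. Hence some $N$ works for all the generators, and so everywhere. The last assertion follows from (i).
\end{proof}

The next proposition is Hochster's theorem, in the form that we need.

\begin{proposition}\label{prop: spec}
The map $x\mapsto\p_x=\{a:a(x)=0\}$ is a homeomorphism $X\to\Spec(A(X))$, natural in the marked space $X$. The residue field at $\p_x$ is $\kappa_x$.
\end{proposition}

\begin{proof}
Each $V(a)$ is closed, and $t_e\in\p_x$ if and only if $e\in x$. So the map is a homeomorphism onto its image. Let $\p$ be a prime of $A(X)$, and consider the patch-closed sets $V(a)\setminus V(b)$ with $a\in\p$ and $b\notin\p$. They are nonempty by Lemma~\ref{lem: division}(ii). Since $k$ is infinite and our functions have finitely many values, $V(a_1)\cap V(a_2)=V(a_1+\lambda a_2)$ for some $\lambda\in k$. Thus this family of sets is closed under finite intersections. By compactness, its members have a common point $x$, and then $\p=\p_x$. Finally, $A(X)/\p_x$ is a subring of $\kappa_x$ that contains $t_e^q$ for all $e\notin x$ and $q>0$.
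\end{proof}

\subsection{First properties}

\begin{lemma}\label{lem: union}
The ring $A(X)$ is the directed union of the rings $A(X_F)$, with $F\subseteq E$ finite.
\end{lemma}

\begin{proof}
Let $a\in A(X)$, and choose a finite $F$ such that $a$ factors through $X_F$ and has values in $K_F$. For a chain in $X_F$ and a finite $D\supseteq F$, consider the tuples of points of $X$ that lie over this chain and whose traces on $D$ form a chain. These tuples form a patch-closed set, which decreases as $D$ grows. There are only finitely many strict chains in $X_F$. By compactness, we can choose $D$ so that every chain in $X_F$ that lifts to a chain in $X_D$ also lifts to a chain in $X$. Condition \eqref{eq: def} for $a$ depends only on traces on $F$, so $a\in A(X_D)$.
\end{proof}

For a closed set $C\subseteq X$, let $I_C$ be the ideal of functions in $A(X)$ that vanish on $C$.

\begin{lemma}\label{lem: ideals}
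Let $C\subseteq X$ be closed with quasicompact complement. Then $I_C$ is a flat $A(X)$-module. For every morphism $f:Y\to X$, multiplication induces an isomorphism $I_C\otimes_{A(X)}A(Y)\cong I_{f^{-1}(C)}$.
\end{lemma}

\begin{proof}
Write $X\setminus C=\bigcup_j\{x:x\cap F_j=\emptyset\}$ for finitely many distinct finite sets $F_j$, and let $s_n=\sum_j\prod_{e\in F_j}t_e^{1/n}$. Then $V(s_n)=C$ and $v_w(s_n(x))=v_w(s_1(x))/n$. By Lemma~\ref{lem: division}, $s_n/s_{n+1}\in A(X)$, and each $a\in I_C$ lies in $s_nA(X)$ for large $n$. Also, $s_n$ and $s_n/s_{n+1}$ have the same annihilator. Therefore
\[
I_C\cong\varinjlim\bigl(A(X)\xrightarrow{\,s_1/s_2\,}A(X)\xrightarrow{\,s_2/s_3\,}\cdots\bigr),
\]
which is flat. The same elements $s_n$ describe $I_{f^{-1}(C)}$ in $A(Y)$.
\end{proof}

The last lemma of this section is used only in Section~\ref{sec: integral}.

\begin{lemma}\label{lem: normal}
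If $X$ has a least element $u$, then $A(X)$ is an integrally closed domain.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop: spec}, evaluation at $u$ identifies $A(X)$ with a domain having quotient field $\kappa_u$. Let $h\in\kappa_u$ be a root of a monic polynomial $P$ over $A(X)$. If $w$ is a weight with center $x$, then $v_w(h)\ge0$, and $\rho_w(h)$ is a root of the specialization of $P$ at $x$. In particular, $\rho_w(h)\in\kappa_x$.

The weights $w_s=(1-s)x+sw$, $0\le s\le1$, all have center $x$. As $\alpha$ ranges over the roots in $\kappa_x$, the sets $\{s:v_{w_s}(h-\alpha)>0\}$ form a partition of $[0,1]$ into open sets. Hence $\rho_w(h)$ depends only on $x$; call it $a(x)$. Taking $w=1\cdot x$ shows that $a$ is locally constant in the patch topology and that $a(u)=h$.

Now let $w$ be a weight above $x$, and let $w'=\Lambda x+w$ with $\Lambda>0$. Then $v_{w'}(h-a(c(w)))>0$. By continuity and homogeneity, $v_{w'}(h-a(x))>0$ for large $\Lambda$. Since $v_{w'}$ and $v_w$ agree on $\kappa_x$, we obtain \eqref{eq: def}. Thus $a\in A(X)$.
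\end{proof}

\section{Flatness over finite spaces}\label{sec: finite}

Until Theorem~\ref{thm: wdim}, the set $E$ is finite and $A=A(X)$. For $u\in X$, define
\[
R_u=\{h\in\kappa_u:v_w(h)\ge0\text{ for all }w\},\qquad J_u=\{h\in\kappa_u:v_w(h)>0\text{ for all }w\},
\]
where $w$ ranges over the weights strictly above $u$. If $u$ is maximal, then $R_u=J_u=\kappa_u$. Evaluation at $u$ makes $R_u$ an $A$-algebra, and $J_u$ is an ideal of $R_u$.

\begin{lemma}\label{lem: Ru}
Let $u\in X$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The ring $R_u$ is a B\'ezout domain with quotient field $\kappa_u$.
\item Let $h_1,\dots,h_n\in R_u$ and $L=J_u+\sum Ah_i$. There is a finite set $\Omega$ of weights strictly above $u$ for which the maps $\rho_w$ define an injection of $A$-modules $L/J_u\to\bigoplus_{w\in\Omega}K_E$. Here $A$ acts on the summand indexed by $w$ by evaluation at $c(w)$.
\item Let $C\subseteq X$ be a closed set in which $u$ is minimal, and let $C'=C\setminus\{u\}$. Then evaluation at $u$ maps $I_{C'}/I_C$ bijectively onto $J_u$.
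\end{enumerate}
\end{lemma}

\begin{proof}
(i) Given nonzero $h_1,h_2\in R_u$, choose $\lambda\in k^\times$ with $\ini_w(h_1)+\lambda\ini_w(h_2)\ne0$ for all $w$. Then $v_w(h_1+\lambda h_2)=\min\{v_w(h_1),v_w(h_2)\}$ for all $w$, so $h_1+\lambda h_2$ generates the ideal $(h_1,h_2)$. The quotient field is $\kappa_u$ because $R_u$ contains $A/\p_u$.

(ii) We have $\rho_w(\sum a_i(u)h_i)=\sum a_i(c(w))\rho_w(h_i)$. The tuple $(c(w),\rho_w(h_1),\dots,\rho_w(h_n))$ takes finitely many values. Let $\Omega$ contain one weight for each value.

(iii) Only surjectivity needs proof. Let $0\neq h\in J_u$, and put $m=\prod_{e\notin u}t_e$ and $g=\sum_{e\in u}t_e$. For a positive integer $N$, define
\[
a(x)=\frac{h\,m^N}{m^N+g(x)}\quad\text{if }x\le u,\qquad a(x)=0\quad\text{otherwise.}
\]
Then $a(u)=h$ and $a$ vanishes on $C'$. We show that $a\in A$ for large $N$.

Let $x\le u$ and let $w=\sum\lambda_jx_j$ be above $x$. If $c(w)\le u$, then $\rho_w$ fixes $h$ and $m$ and sends $g(x)$ to $g(c(w))$, so \eqref{eq: def} holds. Suppose $c(w)\not\le u$. We must show that $v_w(a(x))>0$. Let $w'$ be the sum of the terms of $w$ with $x_j\not\le u$, and let $\Lambda>0$ be the sum of their coefficients. The valuations $v_w$ and $v_{w'}$ agree on $\kappa_u$, and
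\[
v_w(m^N+g(x))=\min\bigl(\{Nv_w(m)\}\cup\{w(e):e\in u\setminus x\}\bigr).
\]
If $w'$ is strictly above $u$, then $v_w(a(x))\ge v_{w'}(h)>0$.

Otherwise some $x_j$ is incomparable with $u$. Choose $e\in u\setminus x_j$. Then $e\notin x$, and every $x_i$ containing $e$ is larger than $x_j$ and so occurs in $w'$. Hence $w(e)\le\Lambda$. Also $v_w(m)\ge\Lambda$. Since $w\le\Lambda$ on $E\setminus u$, we have $|v_w(h)|\le\gamma\Lambda$ for a constant $\gamma$ depending only on $h$. Thus $v_w(a(x))\ge(N-1-\gamma)\Lambda$, and any $N>1+\gamma$ will do.
\end{proof}

Torsion-free modules over a B\'ezout domain are flat. So Proposition~\ref{prop: Ferrand} and Lemma~\ref{lem: Ru} give the following criterion.

\begin{corollary}\label{cor: criterion}
With $C$, $u$ and $C'$ as above, let $M$ be an $A$-module. If $M/I_{C'}M$ is flat over $A/I_{C'}$ and $R_u\otimes_AM$ is torsion-free over $R_u$, then $M/I_CM$ is flat over $A/I_C$. In particular, $M$ is flat if $R_u\otimes_AM$ is torsion-free for all $u\in X$.
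\end{corollary}

\begin{proposition}\label{prop: finite flat}
Let $f:(Y,E')\to(X,E)$ be a morphism with $E'$ finite. If $f$ satisfies going-down, then $B=A(Y)$ is flat over $A$.
\end{proposition}

\begin{proof}
We show by induction on the size of a closed set $C\subseteq X$ that $B/I_CB$ is flat over $A/I_C$. The case $C=\emptyset$ is trivial. Let $u$ be minimal in $C$ and let $C'=C\setminus\{u\}$. By Corollary~\ref{cor: criterion}, it suffices to show that a torsion element $\sum h_i\otimes b_i$ of $R_u\otimes_AB$ is zero. Such an element satisfies
\begin{equation}\label{eq: torsion}
\sum h_i\,b_i(y_0)=0\quad\text{for all }y_0\in f^{-1}(u).
\end{equation}
Let $L$ and $\Omega$ be as in Lemma~\ref{lem: Ru}(ii), and let $\tau=\sum h_i\otimes b_i\in L\otimes_AB$. We prove that $\tau=0$.

We claim first that $\tau$ maps to zero in $(L/J_u)\otimes_AB$. The centers of the weights in $\Omega$ lie in $C'$. By the induction hypothesis, the injection of Lemma~\ref{lem: Ru}(ii) remains injective after tensoring with $B$. So fix $w=\sum_{j=1}^r\lambda_jx_j\in\Omega$, with center $z$, and consider $\sum\rho_w(h_i)\otimes b_i$ in $K_E\otimes_{\kappa_z}(\kappa_z\otimes_AB)$.

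By Lemma~\ref{lem: ideals}, $B/\p_zB$ is reduced. Hence $\kappa_z\otimes_AB$ is reduced and embeds in the finite product $\prod_{y\in f^{-1}(z)}\kappa_y$. For each such $y$, the fields $K_E$ and $\kappa_y$ are linearly disjoint over $\kappa_z$. We are reduced to showing that $\sum\rho_w(h_i)b_i(y)=0$ in $K_{E'}$. By going-down, the chain $u<x_1\le\dots\le x_r$ lifts to a chain $y_0<y_1\le\dots\le y_r=y$. Let $w'=\sum\lambda_jy_j$. Applying $\rho_{w'}$ to \eqref{eq: torsion} gives the required equation, and the claim follows.

Thus $\tau$ comes from $J_u\otimes_AB$. By Lemmas~\ref{lem: Ru}(iii) and~\ref{lem: ideals},
\[
J_u\otimes_AB\cong I_{f^{-1}(C')}/I_{f^{-1}(C)}.
\]
An element of this module is determined by its values on $f^{-1}(u)$. For a preimage of $\tau$, these values vanish by \eqref{eq: torsion}. Hence $\tau=0$.
\end{proof}

\begin{theorem}\label{thm: wdim}
For every marked space $X$, the ring $A(X)$ has weak global dimension at most two. Thus every spectral space is the prime spectrum of a ring of weak global dimension at most two.
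\end{theorem}

\begin{proof}
By Lemma~\ref{lem: union} and the compatibility of $\Tor$ with directed unions of rings, we may assume that $E$ is finite. We claim that every torsion-free $A/\p_u$-module $M$ has flat dimension at most one over $A$. We argue by descending induction on $u$, and we may assume that $M$ is finitely generated.

Apply Lemma~\ref{lem: Ru}(iii) with $C$ the closure of $u$. It shows that $J_u\subseteq A/\p_u$. By Lemma~\ref{lem: ideals}, it also shows that $J_u$ is a quotient of two flat ideals, and so has flat dimension at most one. The submodule $R_uM$ of $\kappa_u\otimes M$ is free over the B\'ezout domain $R_u$, say of rank $n$. Hence $J_uM\cong J_u^n$, and $M/J_uM$ is a finitely generated submodule of $(R_u/J_u)^n$. By Lemma~\ref{lem: Ru}(ii), $M/J_uM$ embeds in a finite direct sum of vector spaces over fields $\kappa_z$ with $z>u$. It therefore has a finite filtration whose quotients are torsion-free $A/\p_z$-modules with $z>u$. The claim follows.

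In particular, each $R_u$ has flat dimension at most one. Let $0\to N\to P_1\to P_0\to M\to0$ be an exact sequence of $A$-modules with $P_0$ and $P_1$ free. The kernel of $R_u\otimes N\to R_u\otimes P_1$ is $\Tor_2^A(R_u,M)=0$. Hence $R_u\otimes N$ is torsion-free for all $u$, and $N$ is flat by Corollary~\ref{cor: criterion}.
\end{proof}

The bound cannot be lowered. The localizations at primes of a ring of weak global dimension at most one are valuation rings, so the primes below a given prime form a chain.

\section{Flat and pure homomorphisms}\label{sec: flat}

For an order-preserving map $f:Y\to X$, say that a subset $S\subseteq Y$ {\it goes down} if, for all $y\in S$ and $x\le f(y)$, there is $y'\in S$ with $y'\le y$ and $f(y')=x$. A union of such subsets goes down, so there is a largest one, which we denote by $Y^*$. No topological condition is imposed on $Y^*$. The map $f$ satisfies going-down if and only if $Y^*=Y$.

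\subsection{Finite approximations}
Let $f:(Y,E')\to(X,E)$ be a morphism. The maps $Y_F\to X_{F\cap E}$ need not inherit going-down from $f$, so we need different approximations. Fix a finite set $F\subseteq E'$. For a finite set $D$ with $F\cap E\subseteq D\subseteq E$, let
\[
Q_D=\{p\cup q:\ p\in X_D,\ q\in Y_F,\ p\cap F=q\cap E\}\subseteq2^{D\cup F}.
\]
As an ordered set, $Q_D$ is the fiber product of $X_D$ and $Y_F$ over $X_{F\cap E}$. Let $Q_D^*$ be its largest subset that goes down over $X_D$. If $D\subseteq D'$, then $Q_{D'}=X_{D'}\times_{X_D}Q_D$. Consequently,
\begin{equation}\label{eq: monotone}
\text{the preimage of $Q_D^*$ in $Q_{D'}$ is contained in $Q_{D'}^*$.}
\end{equation}
For $y\in Y$, let $y_D=y\cap(D\cup F)\in Q_D$.

\begin{lemma}\label{lem: approx}
If $y\in Y^*$, then $y_D\in Q_D^*$ for all sufficiently large $D$.
\end{lemma}

\begin{proof}
We use induction on the size of $q=y\cap F$. Let $x=f(y)$, and consider the patch-closed set
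\[
T=\{u\in X:u\le x,\ u\cap F\ne x\cap F\}.
\]
For $u\in T$, choose $y^u\in Y^*$ over $u$ with $y^u\le y$. Then $y^u\cap F\subsetneq q$, so by induction there is $D(u)$ with $y^u_{D(u)}\in Q^*_{D(u)}$. The set $W_u=\{u'\in X:u'\cap D(u)=u\cap D(u)\}$ is a patch-open neighborhood of $u$. Choose finitely many of the $W_u$ that cover $T$.

The set $T$ is the decreasing intersection of the patch-closed sets
\[
T_D=\{u'\in X:u'\cap D\subseteq x,\ u'\cap F\ne x\cap F\}.
\]
Hence, for large $D$, the chosen sets $W_u$ cover $T_D$, and $D$ contains the corresponding sets $D(u)$. For such $D$, let
\[
S=\{p\cup q:\ p\in X_D,\ p\subseteq x\cap D,\ p\cap F=x\cap F\}.
\]
Since $y_D\in S$, it suffices to show that $Q_D^*\cup S$ goes down.

Let $p\cup q\in S$, and let $p'=u'\cap D\subseteq p$ with $u'\in X$. If $p'\cap F=x\cap F$, then $p'\cup q\in S$ is the required lift of $p'$. Otherwise $u'\in T_D$, so $u'$ lies in one of the chosen sets $W_u$. Then $p'\cup(y^u\cap F)$ is an element of $Q_D$ that lies over $p'$ and is contained in $p\cup q$. It maps to $y^u_{D(u)}$, and so it lies in $Q_D^*$ by \eqref{eq: monotone}.
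\end{proof}

\subsection{Flat homomorphisms}

\begin{theorem}\label{thm: flat}
A spectral map $f:Y\to X$ is realized by a flat homomorphism if and only if it satisfies going-down. In this case $A(X)\to A(Y)$ is flat for any markings that make $f$ a morphism.
\end{theorem}

\begin{proof}
Flat homomorphisms satisfy going-down. Conversely, let $f$ be a morphism of marked spaces with $Y^*=Y$. We verify the equational criterion for flatness. Suppose $\sum a_ib_i=0$ with $a_i\in A(X)$ and $b_i\in A(Y)$. By Lemma~\ref{lem: union}, there is a finite $F\subseteq E'$ with $a_i\in A(X_{F\cap E})$ and $b_i\in A(Y_F)$. The relation then holds in $A(Y_F)$.

The sets $\{y\in Y:y_D\in Q_D^*\}$ are patch-open. They increase with $D$ by \eqref{eq: monotone}, and they cover $Y$ by Lemma~\ref{lem: approx}. By compactness, one of them is $Y$. For this $D$ we have a commutative diagram
\[
\begin{array}{ccccc}
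A(Y_F)&\longrightarrow&A(Q_D^*)&\longrightarrow&A(Y)\\
\uparrow&&\uparrow&&\uparrow\\
A(X_{F\cap E})&\longrightarrow&A(X_D)&\longrightarrow&A(X).
\end{array}
\]
The middle vertical map is flat by Proposition~\ref{prop: finite flat}. So in $A(Q_D^*)$ we can write $b_i=\sum_ja_{ij}b_j'$, with $a_{ij}\in A(X_D)$ and $\sum_ia_ia_{ij}=0$ for all $j$. These equations persist in $A(Y)$ and $A(X)$.
\end{proof}

\begin{remark}
The ring $A(X)$ can be fixed before $Y$ is given, but it cannot be replaced by an arbitrary ring with spectrum $X$. Let $R$ be a valuation ring of rank two. Obtain $Y$ from $\Spec(R)$ by adding a point $\eta$ over $(0)$ that is comparable only with the closed point. The map $Y\to\Spec(R)$ satisfies going-down. If an $R$-algebra $B$ induced it, then $B/\eta$ would be a local domain with two primes that dominates $R$. This is impossible, since such a domain is faithfully flat over $R$.
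\end{remark}

\subsection{Pure homomorphisms}
A map of $A$-modules is {\it pure} if it is injective after tensoring with any $A$-module. A homomorphism $A\to B$ is pure if and only if every finite linear system over $A$ that is solvable in $B$ is solvable in $A$. For Noetherian $A$, results like the next lemma are well known; compare \cite[Lemma 2.2]{HH}.

\begin{lemma}\label{lem: pure}
If $A$ is local and $A\to B$ is pure, then $A\to B_\q$ is pure for some prime $\q$ of $B$. Any such $\q$ lies over the maximal ideal of $A$.
\end{lemma}

\begin{proof}
Suppose there is no such $\q$. Directed limits of pure maps are pure, so each $\q$ avoids an element $b$ for which $A\to B_b$ is not pure. Finitely many of these elements $b_i$ generate the unit ideal. Then $B\to\prod B_{b_i}$ is faithfully flat, and so $A\to\prod B_{b_i}$ is pure.

Writing $B_{b_i}$ as a directed limit of finitely presented $A$-modules, we can factor $A\to B_{b_i}$ through a map $A\to N_i$ that is not pure, with $N_i$ finitely presented. The map $A\to\bigoplus N_i$ is pure and has finitely presented cokernel, so it splits. Since $A$ is local, one of the maps $A\to N_i$ splits, a contradiction. For the last assertion, the maximal ideal of $A$ extends to a proper ideal of $B_\q$ by purity.
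\end{proof}

\begin{theorem}\label{thm: pure}
A spectral map $f:Y\to X$ is realized by a pure homomorphism if and only if $f(Y^*)=X$. In this case $A(X)\to A(Y)$ is pure for any markings that make $f$ a morphism.
\end{theorem}

\begin{proof}
Suppose $A\to B$ is pure, and let $S$ be the set of primes $\q$ of $B$ for which $A_{\q\cap A}\to B_\q$ is pure. Applying Lemma~\ref{lem: pure} to the maps $A_\p\to B_\p$ shows that $S$ maps onto $\Spec(A)$. If $\q\in S$ and $\p\subseteq\q\cap A$, then $A_\p\to(B_\q)_\p$ is pure. The lemma then gives a prime of $S$ over $\p$ that is contained in $\q$. Thus $S$ goes down.

Conversely, let $f$ be a morphism with $f(Y^*)=X$. Consider a finite linear system over $A(X)$ that has a solution in $A(Y)$. Choose $F$ so that the system is defined over $A(X_{F\cap E})$ and the solution lies in $A(Y_F)$. Let $O_D$ be the set of $x\in X$ such that $x\cap D$ is in the image of $Q_D^*$. These sets are patch-open, they increase by \eqref{eq: monotone}, and they cover $X$ by Lemma~\ref{lem: approx}. Hence $Q_D^*\to X_D$ is surjective for some $D$.

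By Proposition~\ref{prop: finite flat}, $A(X_D)\to A(Q_D^*)$ is then faithfully flat. The system is solvable in $A(Q_D^*)$, through the map $A(Y_F)\to A(Q_D^*)$. So it is solvable in $A(X_D)\subseteq A(X)$.
\end{proof}

\begin{example}
Let $X$ consist of two incomparable points below a third, and let $Y$ be the disjoint union of the two maximal chains of $X$. Every chain in $X$ lifts to $Y$, but $Y^*$ contains only the two minimal points. Thus lifting of chains, which holds for pure homomorphisms by \cite{Bre}, does not characterize their spectral maps.
\end{example}

\section{Finite and integral homomorphisms}\label{sec: integral}

\subsection{Group actions}
An action of a profinite group $G$ on a spectral space $Z$ by homeomorphisms is {\it continuous} if each quasicompact open set has an open stabilizer. Orbit spaces carry the quotient topology.

\begin{lemma}\label{lem: quotient}
Let $G$ act continuously on $Z$, and let $H$ be a closed subgroup. Then $Z/H\to Z/G$ is realized by an integral extension $A\subseteq B$. If $G$ is finite, we can take $B$ to be \'etale and free of rank $[G:H]$ over $A$. If in addition $Z$ is irreducible, we can also take $A$ and $B$ to be integrally closed domains.
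\end{lemma}

\begin{proof}
Mark $Z$ by its quasicompact open sets, so that $G$ acts on $S=A(Z)$ by functoriality. By Lemma~\ref{lem: union}, each element of $S$ has an open stabilizer, and so $S$ is integral over $S^G$. Two primes of $S$ over the same prime of $S^H$ are conjugate under $H$. For finite groups this is \cite[Ch.~V, \S2, no.~2]{Bou}, and the profinite case follows by compactness. Since integral extensions induce closed surjections, $\Spec(S^H)=Z/H$, and likewise $\Spec(S^G)=Z/G$. Take $A=S^G$ and $B=S^H$.

If $G$ is finite, enlarge the marking set by a copy of $G$, on which $G$ acts by translation and whose elements belong to no point of $Z$. Then $S$ contains the field $k'=K_G$ of constant functions, and $G$ acts faithfully on $k'$. By Galois descent, $S=A\otimes_{k'^G}k'$, and hence $B=A\otimes_{k'^G}k'^H$. If $Z$ is irreducible, then $S$ is an integrally closed domain by Lemma~\ref{lem: normal}, and so are its rings of invariants.
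\end{proof}

\subsection{Balanced maps}
The following notion is an analogue for spectral spaces of the ramified coverings of Smith \cite{Smi} and of the weightings in \cite[Exp.~XVII]{SGA4}. The passage from multiplicities to an action of the symmetric group is modeled on Dold's theorem \cite{Dol} for such coverings.

\begin{definition}\label{dfn: balanced}
A spectral map $f:Y\to X$ is {\it balanced of degree} $n\ge1$ if there is a function $m:Y\to\mathbb Z_{>0}$, with sum $n$ on every fiber, such that for each quasicompact open $U\subseteq Y$ the function
\[
m_U(x)=\sum_{y\in U\cap f^{-1}(x)}m(y)
\]
has these properties:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $m_U$ is locally constant in the patch topology;
\item $m_U(x)\ge m_U(x')$ whenever $x\le x'$;
\item $m_U(f(y))>m_U(f(y'))$ whenever $y\le y'$, $y\in U$ and $y'\notin U$.
\end{enumerate}
\end{definition}

A balanced map is surjective with finite fibers, and it satisfies incomparability by (c).

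\begin{theorem}\label{thm: balanced}
The following are equivalent for a spectral map $f:Y\to X$ and an integer $n\geq1$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $f$ is balanced of degree $n$.
\item $f$ is realized by a finite \'etale homomorphism of rank $n$.
\item $f$ is realized by a finite locally free homomorphism of rank $n$.
\end{enumerate}
Moreover, if $Y$ is irreducible, then $f$ is balanced of some degree if and only if it is realized by a finite extension of domains $A\subseteq B$ with $A$ integrally closed. In this case $B$ can also be taken integrally closed.
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2). Let $Z\subseteq Y^n$ be the set of tuples $z$ that lie in a single fiber and list each point $y$ of that fiber exactly $m(y)$ times. Equivalently, the $f(z_i)$ are equal and $\#\{i:z_i\in U\}=m_U(f(z_1))$ for every quasicompact open $U$. By (a), $Z$ is patch-closed in $Y^n$. The symmetric group $G=S_n$ acts on $Z$; let $H$ be the stabilizer of the first index. The spectral maps $Z\to Y$, $z\mapsto z_1$, and $Z\to X$ are surjective, and their fibers are the orbits of $H$ and $G$, respectively. We show that every relation $y\le y'$ or $x\le x'$ lifts to $Z$. Using the group actions, it follows that both maps satisfy going-up. They are then closed, so $Y=Z/H$ and $X=Z/G$, and Lemma~\ref{lem: quotient} applies.

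Let $x\le x'$. Form a bipartite graph with $m(y)$ copies of each $y\in f^{-1}(x)$ on one side and $m(y')$ copies of each $y'\in f^{-1}(x')$ on the other. Join these copies when $y\le y'$. A lift of $x\le x'$ to $Z$ amounts to a perfect matching. Let $S$ be a set of vertices over $x'$. Since the fibers are finite, there is a quasicompact open $U$ that contains the points of $S$ and meets $f^{-1}(x)$ exactly in the points below one of them. Then $S$ has $m_U(x)\ge m_U(x')\ge|S|$ neighbors. Hall's marriage theorem gives a perfect matching.

To lift a given relation $y\le y'$, delete one copy of $y$ and one of $y'$, and check Hall's condition for a set $S$ of remaining vertices. Nothing changes if $y\notin U$. If $y\in U$, then $S$ has $m_U(x)-1$ neighbors. This is at least $|S|$: if $y'\in U$, then $m_U(x')\ge|S|+1$, and if $y'\notin U$, then $m_U(x)>m_U(x')$ by (c).

(2) $\Rightarrow$ (3) is clear.

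(3) $\Rightarrow$ (1). Let $A\to B$ realize $f$, and write $\kappa(x)$ for the residue field of $A$ at $x$. Let $m(y)$ be the dimension over $\kappa(x)$ of the local factor of $B\otimes_A\kappa(x)$ at $y$. If $U$ is the complement of the zero set of a finitely generated ideal $I$, then
\[
n-m_U(x)=\dim_{\kappa(x)}(B/I^n)\otimes_A\kappa(x).
\]
Since $B/I^n$ is a finitely presented $A$-module, (a) and (b) follow.

For (c), let $y\le y'$ lie over $x\le x'$. Choose $\chi:B\to R$ with kernel $y$ and center $y'$, where $R$ is a valuation ring with algebraically closed quotient field $L$. Intersect a composition series of the $B\otimes_AL$-module $B\otimes_AL$ with $B\otimes_AR$. This gives a filtration whose quotients are finitely generated and torsion-free of rank one over $R$, hence free. The ring $B$ acts on them through homomorphisms $\chi_1,\dots,\chi_n:B\to R$, one of which is $\chi$. Tensoring with $L$ shows that $m_U(x)$ is the number of $\chi_i$ whose kernel is in $U$. Tensoring with the residue field of $R$ shows that $m_U(x')$ is the number whose center is in $U$. If the center is in $U$, then so is the kernel. When $y\in U$ and $y'\notin U$, the map $\chi$ is counted only in $m_U(x)$. This proves (c).

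Now suppose $Y$ has a generic point $\eta$. If $f$ is balanced, then $\eta$ is alone in its fiber, by incomparability. So $(\eta,\dots,\eta)$ is a generic point of $Z$, and Lemma~\ref{lem: quotient} gives a finite extension of integrally closed domains.

Conversely, let $A\subseteq B$ be a finite extension of domains with $A$ integrally closed. Let $S$ be the integral closure of $A$ in an algebraic closure of the quotient field of $B$, and let $\sigma_1,\dots,\sigma_n$ be the $A$-embeddings of $B$ in $S$. The group of $A$-automorphisms of $S$ permutes the $\sigma_i$, and it is transitive on the primes over any prime of $A$ \cite[Ch.~V, \S2, no.~3]{Bou}. Thus we may define $m(y)=\#\{i:\sigma_i^{-1}(z)=y\}$, where $z$ is any prime of $S$ over $f(y)$. This number is positive by lying-over. For $z$ over $x$ we have
\[
m_U(x)=\#\{i:\sigma_i^{-1}(z)\in U\}.
\]
The right side is locally constant in $z$ for the patch topology, and $\Spec(S)\to\Spec(A)$ is a quotient map for the patch topologies. This gives (a). For (b), lift $x\le x'$ to $S$. For (c), lift $y\le y'$ along $\sigma_1$.
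\end{proof}

\subsection{The general case}

\begin{theorem}\label{thm: integral}
Let $f:Y\to X$ be a spectral map.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $f$ is realized by a finite homomorphism if and only if it is the restriction of a balanced map to a closed subspace.
\item $f$ is realized by an integral homomorphism if and only if it is the restriction to a closed subspace of a map $Z/H\to Z/G$, where $G$ is a profinite group acting continuously on a spectral space $Z$ and $H$ is a closed subgroup.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions are sufficient by Theorem~\ref{thm: balanced} and Lemma~\ref{lem: quotient}, since a closed subspace is realized by a factor ring.

Suppose $A\to B$ is integral. Then $B$ is a factor ring of $B'=\bigotimes_iA[T_i]/(P_i)$ for a family of monic polynomials $P_i$ of degrees $n_i\ge1$. If $B$ is finite, the family can be taken finite, and (1) follows from Theorem~\ref{thm: balanced}.

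In general, let $S$ be the tensor product of the universal splitting algebras of the $P_i$, and map $B'$ to $S$ by sending $T_i$ to the first root of $P_i$. The group $G=\prod S_{n_i}$ acts on $S$ with open stabilizers. Let $H$ be the subgroup that fixes all the first indices. A homomorphism from $S$ to an algebraically closed field is a homomorphism from $A$ together with an ordering of the roots of each $P_i$. Hence $Z=\Spec(S)$ maps onto $\Spec(A)$ and $\Spec(B')$, and the fibers are the orbits of $G$ and $H$, respectively. Both maps are closed, by integrality. Thus $\Spec(A)=Z/G$ and $\Spec(B')=Z/H$.
\end{proof}

The criterion in (2) involves an auxiliary space. For finite spaces it reduces to the classical conditions.

\begin{corollary}\label{cor: finite posets}
An order-preserving map $f:Y\to X$ of finite ordered sets is realized by a finite homomorphism if and only if it satisfies going-up and incomparability.
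\end{corollary}

\begin{proof}
Only sufficiency needs proof. Let $Y'=Y\sqcup\{x^*:x\in X\}$, with $x^*$ over $x$. Extend the order of $Y$ by $x^*\le x'^*$ if $x\le x'$, and $x^*\le y$ if $x<f(y)$. Then $Y$ is closed in $Y'$. Choose a strictly increasing function $h:X\to\mathbb Z_{>0}$ and an integer $N>|Y|$. Let $m(y)=N^{h(f(y))}$ for $y\in Y$, and choose $m(x^*)>0$ so that all fibers have the same sum $n$. We check that $Y'\to X$ is balanced.

Distinct points in a fiber of $Y'$ are incomparable, so we need only compare $m_U(x)$ and $m_U(x')$ for $x<x'$. Conditions (b) and (c) are clear if $m_U(x')=0$ or $m_U(x)=n$. Otherwise $x^*\in U$, and some point of $Y$ over $x$ is not in $U$. By going-up, some point of $Y$ over $x'$ is not in $U$. Hence
\[
n-m_U(x')\ge N^{h(x')}>|Y|\,N^{h(x)}\ge n-m_U(x).
\]
Now apply Theorem~\ref{thm: integral}(1).
\end{proof}

\section{Insufficiency of the Cohen--Seidenberg conditions}\label{sec: examples}

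Both maps below satisfy lying-over, going-up, going-down and incomparability. By Theorem~\ref{thm: flat}, both are realized by faithfully flat homomorphisms. The first shows that Corollary~\ref{cor: finite posets} fails for infinite spaces.

\begin{example}\label{ex: infinite}
{\it A map of countable one-dimensional spectral spaces that is realized by no integral homomorphism.}

Let $T=\mathbb N\cup\{\infty\}$ be the one-point compactification of $\mathbb N$. Let $X=T\sqcup\{\xi\}$, with $\xi<j$ for all $j\in T$. Let $Y$ be the disjoint union of three copies $\{y_i\}$, $\{a_i\}$ and $\{b_i\}$ of $T$, with the relations
\[
y_i<a_j\ \text{ for all }i,j\in T,\qquad y_i<b_i\ \text{ for all }i\in T.
\]
A Stone space with a partial order is the patch space of a spectral space with that order provided that, whenever $y\not\le y'$, some clopen up-set contains $y$ but not $y'$ \cite[Section 1.5]{DST}. This is clear for $X$. For $Y$, use the clopen sets of maximal points, together with the sets $\{y_i,b_i:i\in W\}\cup\{a_j:j\in T\}$ for $W$ clopen in $T$. Define a spectral map $f$ by $f(y_i)=\xi$ and $f(a_j)=f(b_j)=j$.

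Suppose an integral homomorphism $A\to B$ realizes $f$. The closed set $\{b_j:j\in T\}$ has quasicompact complement, so it is the zero set of finitely many elements $s_1,\dots,s_r\in B$. The subalgebra $B_0=A[s_1,\dots,s_r]$ is finite over $A$, and so it has finitely many primes over $\xi$. Thus $y_i\cap B_0=y_j\cap B_0$ for some $i\ne j$. By going-up for $B_0\subseteq B$, there is a prime $y\ge y_i$ with $y\cap B_0=b_j\cap B_0$. This prime lies over $j$ and contains $s_1,\dots,s_r$, so $y=b_j$. This contradicts $y_i\not\le b_j$.
\end{example}

\begin{example}\label{ex: nine}
{\it A map of finite irreducible spaces that is realized by a finite homomorphism, but by no finite locally free homomorphism and by no integral extension of domains with integrally closed base.}

Let $X=\{\xi,p,q,r,s\}$, where $\xi$ is least and each of $p,q$ is below each of $r,s$. Let $Y$ have a least element $\eta$ and eight further points $p_i,q_i,r_i,s_i$, $i=1,2$. Each of $p_i,q_i$ is below each of $r_i,s_i$, and there is one more relation, $p_1<r_2$. Let $f$ send $\eta$ to $\xi$ and erase subscripts. By Corollary~\ref{cor: finite posets}, $f$ is realized by a finite homomorphism.

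Suppose $f$ is balanced, with multiplicities $m$. Apply Definition~\ref{dfn: balanced}(b) to the smallest open sets containing $s_i$ and $r_i$. This gives
\[
m(p_i)\ge m(s_i),\qquad m(q_i)\ge m(s_i),\qquad m(q_i)\ge m(r_i)\qquad(i=1,2).
\]
All fibers have the same sum, so these are equalities, and $m(p_1)=m(r_1)$. However, the smallest open set containing $r_1$ contains $p_1$ but not $r_2$, so (c) gives $m(p_1)>m(r_1)$. Thus $f$ is not balanced, and by Theorem~\ref{thm: balanced} no finite locally free homomorphism realizes it.

Finally, suppose an integral extension of domains $A\subseteq B$ realizes $f$, with $A$ integrally closed. Finitely many elements of $B$ separate its nine primes. By lying-over and going-up, the finite $A$-algebra that they generate also realizes $f$. This again contradicts Theorem~\ref{thm: balanced}.
\end{example}

\end{document}
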